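# Shortcuts to steady states of active matter at arbitrary activity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent shortcut scheme for interacting active particles assumes weak activity and steers only the distribution of positions. A steady state also contains correlations between positions and self-propulsions, and a transition is unfinished until these are in place. In this work, we treat the full problem for interacting active Ornstein–Uhlenbeck particles at any activity $D_a$ and persistence time $\tau_p$. We determine exactly which states a time-dependent potential can reach, to arbitrary accuracy, in a given time. One rate, $\kappa=\sqrt{1+D_a}/\tau_p$, governs the answer. Every steady state with $n$ coordinates can be prepared to fixed accuracy in a time $(\ln n)/4\kappa+O(1)$, whatever the interactions, and we find the exact limit of the worst-case error. We also prove a speed limit that holds for arbitrarily strong potentials. Harmonic networks saturate it, and their minimum time diverges when a target stiffness approaches $\kappa$. For harmonic protocols with fixed normal modes, we bound the dissipative work at every duration and prove that the geodesic of the exact thermodynamic metric is asymptotically optimal.

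## I. INTRODUCTION

Active particles turn stored energy into persistent motion. Under confinement they settle into steady states that are not of Boltzmann form, and in which each position is correlated with the force that propels the particle. Operating an active material or engine requires switching between such states in finite time.

For passive systems, an auxiliary potential can connect equilibrium states in an arbitrarily short time [1–3]. Cheng, Tu and Li [4] extended this scheme to interacting active Ornstein–Uhlenbeck particles (AOUPs). They use the Fox approximation, expanded to second order in $\tau_p$, and control the position distribution. Nonperturbative protocols are known for single active Brownian or run-and-tumble particles [5–7], and for single particles whose activity is itself modulated [8,9]. In particular, Ref. [9] finds a minimum duration when the persistence time is the control. These works leave open which many-body steady states a potential can connect at fixed activity, and how fast.

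The energy cost of a passive transition is governed by thermodynamic geometry and optimal transport [10–12]. Geometric treatments of active systems rest on weak activity [4] or on slow driving [13–15]. They do not exclude the possibility that a rapidly varying protocol does better under the exact dynamics.

Our approach regards the position as a record of the hidden self-propulsion, and several of its ingredients have precedents. Inference of self-propulsion from a trajectory was used for feedback engines in Ref. [16]. The Kalman filter limits covariance steering by output feedback [17], and a suitably tuned linear sensor is known to realize that filter [18]. We also use Blackwell's comparison of experiments [19], the path-shift argument of Bobrovsky and Zakai [20], and the idea of approximating maps by flows [21]. The main new step is to show that a potential alone, without measurement or feedback, attains the information limit for arbitrary non-Gaussian states.

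In this work, we remove the weak-activity assumption of Ref. [4] and reach the full steady state. Section II defines the model. In Sec. III, we characterize the reachable states, derive the speed limit, and solve the minimum-time problem for harmonic networks. In Sec. IV, we obtain the optimal preparation time for arbitrary interactions. Section V treats the energy cost, and Sec. VI applies the results to the two systems of Ref. [4]. Complete proofs are given in the Supplementary Material.

## II. THEORETICAL MODEL

We collect the positions of $N$ particles in $d$ dimensions in $\boldsymbol r\in\mathbb R^n$, with $n=Nd\ge2$. With the friction coefficient and $k_BT$ set to one,

$$
d\boldsymbol r=-\nabla U(\boldsymbol r,t)\,dt+\boldsymbol\eta\,dt+\sqrt2\,d\boldsymbol B,\qquad
d\boldsymbol\eta=-\gamma\boldsymbol\eta\,dt+v\sqrt{2\gamma}\,d\boldsymbol B'. \tag{1}
$$

Here $\gamma=1/\tau_p$ and $v^2=D_a/\tau_p$. The Brownian motions $\boldsymbol B,\boldsymbol B'$ are independent of each other and of the initial condition. Both $D_a>0$ and $\tau_p>0$ are arbitrary, and we define

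$$
b=\sqrt{1+D_a},\qquad \kappa=\gamma b,\qquad q_*=\frac{b-1}{2},\qquad \varrho=\frac{b-1}{b+1}. \tag{2}
$$

A *state* is a density $P(\boldsymbol r,\boldsymbol\eta)$ whose $\boldsymbol\eta$-marginal is $\mathcal N(0,v^2\mathbf I)$. A *steady state* is an invariant state of a static potential with locally Lipschitz force and nonexplosive dynamics. A *protocol* is a deterministic potential whose force is piecewise continuous in $t$ and uniformly Lipschitz in $\boldsymbol r$. Its strength is unrestricted and, like the general auxiliary potential of Ref. [4], it may be a many-body function.

Let $P_\tau$ be the state produced from $P_i$ at time $\tau$, and let $\|P-P'\|=\sup_A|P(A)-P'(A)|$ be the total variation distance. We call $P_f$ *reachable* in time $\tau$ if $\inf_U\|P_\tau-P_f\|=0$. A protocol with $P_\tau=P_f$ is an *exact shortcut*. If $P_f$ is steady and its potential is applied after time $\tau$, the error never grows. Matching the position distribution alone gives no such guarantee.

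## III. SHORTCUT SCHEME AT ARBITRARY ACTIVITY

### A. Reachable states

Equation (1) can be written as

$$
d\boldsymbol r=-\nabla U\,dt+d\boldsymbol Y,\qquad \boldsymbol Y_t=\int_0^t\boldsymbol\eta\,dt'+\sqrt2\,\boldsymbol B_t . \tag{3}
$$

The free displacement $\boldsymbol Y$ does not depend on the protocol. The final position is therefore a function of the record $O_\tau=(\boldsymbol r_0,\boldsymbol Y_{[0,\tau]})$.

Following Blackwell, a *garbling* of a record $O$ is the joint law of $(\boldsymbol g(O,\boldsymbol\omega),\boldsymbol\eta_\tau)$. Here $\boldsymbol g$ is any measurable map into $\mathbb R^n$, and $\boldsymbol\omega$ is an independent standard Gaussian vector.

**Theorem 1.** *For all states $P_i,P_f$ and all $\tau>0$,*

$$
\inf_U\|P_\tau-P_f\|=\inf\{\|G-P_f\|:\ G\text{ is a garbling of }O_\tau\}. \tag{4}
$$

The proof (Sec. S1) alternates free motion with fast rearrangements that store each new displacement in the position. Feedback on the position history also produces garblings of $O_\tau$, so it cannot improve on a predetermined potential. The proof does not use the Gaussian nature of $\boldsymbol\eta$. It applies equally to active Brownian and run-and-tumble particles with thermal noise and no torques.

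### B. Speed limit

The information that a state holds about the self-propulsion is measured by the Fisher matrix $\mathbf J$, which we rescale as follows:

$$
\mathbf J[P]=\big\langle\nabla_\eta\ln P\,(\nabla_\eta\ln P)^{\rm T}\big\rangle,\qquad
\mathbf X[P]=\frac1\varrho\Big[b\,(q_*\mathbf I+v^2\mathbf J)^{-1}-\mathbf I\Big]. \tag{5}
$$

Inequalities between matrices are understood as inequalities of quadratic forms.

**Theorem 2.** *Every steady state has finite $\mathbf J$ and satisfies $0\le\mathbf X\le\mathbf I$. If $\mathbf J[P_i]$ is finite and $P_f$ is reachable from $P_i$ in time $\tau$, then*

$$
\mathbf X[P_f]\ge e^{-2\kappa\tau}\,\mathbf X[P_i]. \tag{6}
$$

The proof is given in Sec. S3. No bound on the force or the work enters Eq. (6). Correlations with the self-propulsion must be acquired through thermal noise, and this takes time.

### C. Exact shortcuts for harmonic networks

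For $U=\frac12\boldsymbol r^{\rm T}\mathbf K\boldsymbol r$ with $\mathbf K>0$, the steady state has

$$
\mathbf X=R(\mathbf K)^2,\qquad R(k)=\frac{k-\kappa}{k+\kappa}. \tag{7}
$$

In this case the speed limit is also sufficient.

**Theorem 3.** *The steady state of $\mathbf K_f$ is reachable from that of $\mathbf K_i$ in time $\tau>0$ if and only if $R(\mathbf K_f)^2\ge e^{-2\kappa\tau}R(\mathbf K_i)^2$. If $\kappa$ is not an eigenvalue of $\mathbf K_f$, the minimum time over all protocols, harmonic or not, is therefore*

$$
\tau_{\min}=\frac1\kappa\max\Big\{0,\ \ln\big\|R(\mathbf K_i)R(\mathbf K_f)^{-1}\big\|_{\rm op}\Big\}. \tag{8}
$$

*If in addition $\mathbf K_i$ and $\mathbf K_f$ commute, every $\tau>\tau_{\min}$ admits an exact shortcut with a smooth stiffness matrix running from $\mathbf K_i$ to $\mathbf K_f$.*

The shortcut is explicit. For each normal mode, we choose a function $y(t)$ running from $R(k_i)$ to $R(k_f)$, start from $X(0)=R(k_i)^2$, and set

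$$
\dot X=2\kappa\,(y^2-X),\qquad
c=\frac{(b-1)(1-X)}{1+\varrho X+(1+\varrho)y},\qquad
k(t)=\frac{v^2-\dot c}{c}-\gamma . \tag{9}
$$

Section S4 shows that a plateau with two short ramps achieves $X(\tau)=R(k_f)^2$ and completes the transition.

The trap $\mathbf K=\kappa\mathbf I$ is special, because there the position is proportional to the Kalman estimate of $\boldsymbol\eta$. By Eq. (6), its steady state is not reachable in any finite time from a steady state with $\mathbf X\ne0$.

## IV. APPROXIMATE SHORTCUTS FOR ARBITRARY INTERACTIONS

Since zero error can be impossible, we ask how fast the error can decrease. Define the worst-case error

$$
\varepsilon_n(\tau)=\sup_{P_i}\ \sup_{P_f\ \rm steady}\ \inf_U\|P_\tau-P_f\|, \tag{10}
$$

where the second supremum runs over all traps and interactions.

**Theorem 4.** *For all $n\ge2$ and $\tau>0$,*

$$
\varepsilon_n(\tau)\le\frac{\sqrt{n/2}}{e^{2\kappa\tau}-1}. \tag{11}
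$$

*For every real $u$,*

$$
\lim_{n\to\infty}\varepsilon_n\Big(\frac{\ln n}{4\kappa}+u\Big)
=\operatorname{erf}\!\left(\frac{b}{2(b+1)}\sqrt{\frac{b-1}{b+3}}\;e^{-2\kappa u}\right). \tag{12}
$$

The proof is given in Sec. S5. Barrier heights and relaxation times of the target do not appear. Equation (12) shows that the time $(\ln n)/4\kappa$ is optimal: the worst-case error falls from one to zero in a window of fixed width around it.

## V. THE ENERGY COST OF THE TRANSITIONS

We now consider quadratic protocols that are diagonal in a fixed orthonormal basis. The mode stiffnesses $k_j(t)$ may jump, oscillate or become negative. The system starts in the steady state of $\mathbf K_i$, and the stiffness ends at $\mathbf K_f>0$. The mean input work is $W=\int\langle\partial_tU\rangle\,dt$, with jumps included. Its dissipative part is

$$
W_{\rm d}=W-\sum_j\big[F(k_{j,f})-F(k_{j,i})\big],\qquad
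F(k)=\frac12\ln k+\frac{D_a}{2}\ln\frac{k}{k+\gamma}, \tag{13}
$$

where the subtracted term is the exact quasistatic work.

Let $s_j$ be the standard deviation of mode $j$. Then $\mathcal W^2=\sum_j[s_j(\tau)-s_j(0)]^2$ is the squared Wasserstein distance between the initial and final position distributions. With $z=k\tau_p$, we define the metric and the thermodynamic length by

$$
g(k)=\frac1{4k^3}\left[1+D_a\frac{1+3z+4z^2}{(1+z)^3}\right],\qquad
\mathcal L^2=\sum_j\Big(\int_{k_{j,i}}^{k_{j,f}}\!\sqrt g\,dk\Big)^2 . \tag{14}
$$

**Theorem 5.** *Every protocol in this class, of any duration, satisfies*

$$
W_{\rm d}\ge2(\sqrt2-1)\,\frac{\mathcal W^2}{\tau}. \tag{15}
$$

*If $\kappa$ is not an eigenvalue of $\mathbf K_f$, then as $\tau\to\infty$ the infimum over exact shortcuts in this class is*

$$
\inf W_{\rm d}=\frac{\mathcal L^2}{\tau}+O(\tau^{-3/2}),\qquad\text{with}\qquad \frac78\mathcal W^2\le\mathcal L^2\le\frac98\mathcal W^2 . \tag{16}
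$$

*The constant-speed geodesic, with a correction of size $O(1/\tau)$, attains this value.*

The proof is given in Sec. S6. Slow-driving expansions for this trap are known [13]. The new content of Eq. (16) is that the competing protocols need not vary slowly and that the target is reached exactly.

The constant $2(\sqrt2-1)\approx0.83$ cannot be raised above $7/8$, since $\mathcal L^2/\mathcal W^2$ approaches $7/8$ for small steps near $z=1/2$ as $D_a\to\infty$. Equation (15) also shows that no cycle in this class extracts work, however strong the activity. Table I summarizes the results.

| | Ref. [4] | This work |
|---|---|---|
| Dynamics | Fox approximation, second order in $\tau_p$ | Exact, any $D_a$ and $\tau_p$ |
| Target | Position distribution | Joint state of $\boldsymbol r$ and $\boldsymbol\eta$ |
| Duration | No restriction appears | Criterion (4); sharp times (8) and (12) |
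| Dissipation | Geodesic of a truncated metric | Exact bounds (15) and (16), for fixed normal modes |

*TABLE I. Comparison with the weak-activity scheme.*

## VI. APPLICATIONS

### A. Harmonic coupling

The first system of Ref. [4] has a trap of strength $\lambda_1$ and a coupling of strength $\lambda_2$ to the center of mass. It has $d$ modes of stiffness $\lambda_1$ and $d(N-1)$ modes of stiffness $\lambda_1+\lambda_2$. Theorem 3 gives

$$
\tau_{\min}=\frac1\kappa\max\left\{0,\ \ln\left|\frac{R(\lambda_{1i})}{R(\lambda_{1f})}\right|,\ \ln\left|\frac{R(\lambda_{1i}+\lambda_{2i})}{R(\lambda_{1f}+\lambda_{2f})}\right|\right\}. \tag{17}
$$

For any longer duration, Eq. (9) provides an exact shortcut that uses only $\lambda_1(t)$ and $\lambda_2(t)$. Compressing a soft mode, with $k\ll\kappa$, takes a minimum time close to $2\tau_p^2(k_f-k_i)/(1+D_a)$.

Written in terms of the width $s$ of a mode, the second-order metric of Ref. [4] is $ds^2/(1+D_a\tau_p/s^2)$. The exact metric is $A\,ds^2$, with $A$ given in Eq. (S10). At fixed $s$ and $D_a$ we have $A=1-D_a\tau_p/s^2+O(\tau_p^2)$, so the two agree at short persistence times. For tight traps, however, the truncated factor tends to zero, whereas $A$ never leaves $[7/8,9/8]$.

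### B. Pairwise Gaussian-core interaction

The second system has $U_o=\frac12\lambda_1\sum_i\boldsymbol r_i^2+\frac12\lambda_2\sum_{i\ne j}e^{-r_{ij}^2/2\sigma^2}$ with $\lambda_1>0$. The interaction force is bounded and the noise is nondegenerate, so there is a unique steady state. By Eq. (11), it can be prepared from any state with error at most $\varepsilon$ whenever

$$
\tau>\frac{\tau_p}{2\sqrt{1+D_a}}\,\ln\Big(1+\frac{\sqrt{Nd/2}}{\varepsilon}\Big), \tag{18}
$$

for all $\lambda_1$, $\lambda_2$ and $\sigma$.

There is also an explicit lower bound. The center of mass and the mean self-propulsion evolve independently of the relative variables, as a harmonic AOUP of stiffness $\lambda_1$. The steady state thus factorizes, and $\mathbf X$ contains the block $R(\lambda_1)^2\mathbf I_d$. By Theorem 2, reaching one such steady state from another requires

$$
\tau\ge\frac1\kappa\ln\left|\frac{R(\lambda_{1i})}{R(\lambda_{1f})}\right|, \tag{19}
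$$

whatever the interaction strength and the auxiliary potential.

## VII. CONCLUSIONS

In this work, we have characterized the state transitions that a potential can realize for interacting AOUPs at arbitrary activity. The rate $\kappa$ sets both a speed limit and the optimal time for preparing an arbitrary steady state. For harmonic networks, we have obtained the minimum time in closed form. For fixed normal modes, we have also constructed exact shortcuts and found their least dissipation at long durations.

Two limitations remain. The potentials behind Theorems 1 and 4 act on labelled particles, are many-body, and become strong as the optimal error is approached. Restricting them to pair interactions is an open problem. In addition, Theorem 5 does not cover anharmonic protocols, for which the minimum work at strong activity is still unknown.

---

# Supplementary Material

Vectors and matrices are written here without boldface, and $\xi$ denotes an independent standard Gaussian vector.

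## S1. Derivation of the reachability criterion

By Eq. (3), every $P_\tau$ is a garbling of $O_\tau$. This gives "$\ge$" in Eq. (4). We prove the converse in three steps.

### A. Fast flows

A *flow map* $\Phi$ is the time-one map of $dx/du=-\nabla V(x,u)$, where $V$ is smooth and compactly supported in $x$ and piecewise smooth in $u$. Flow maps are continuous and closed under composition. Under the protocol $U=\delta^{-1}V(r,(t-t_0)/\delta)$, Gronwall's inequality gives

$$
|r_{t_0+\delta}-\Phi(r_{t_0})|\le e^{L}\sup_{0\le u\le\delta}|Y_{t_0+u}-Y_{t_0}|, \tag{S1}
$$

where $L$ is the Lipschitz constant of $\nabla V$. The right side vanishes as $\delta\to0$.

**Lemma 1.** *For any random vector $Z$ and measurable $f:\mathbb R^n\to\mathbb R^n$, there are flow maps with $\Phi_m(Z)\to f(Z)$ in probability.*

*Proof.* By density, we may assume that $f$ is uniformly continuous. Take a cubic grid such that $f$ varies by less than $\epsilon$ on each cell, shifted so that $Z$ almost surely avoids the faces. Choose finitely many cells, with centers $c_j$, and slightly smaller closed concentric cubes $C_j$ such that $\Pr(Z\in\bigcup_jC_j)>1-\epsilon$. A potential equal to $k|x-c_j|^2/2$ near each $C_j$ contracts that cube toward $c_j$ by the factor $e^{-k}$.

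Choose points $c_j'$ within $\epsilon$ of $f(c_j)$, distinct from each other and from all centers. Since $n\ge2$, we can move the points $c_j$ to $c_j'$ one at a time, along smooth curves $c(u)$ that avoid the other points. Each move is generated by

$$
V=-\chi(x-c(u))\,\frac{dc}{du}\cdot(x-c(u)),
$$

where the cutoff $\chi$ equals one near the origin and has small support. This gives a flow map $\Psi$ with $\Psi(c_j)=c_j'$. For large $k$, the contraction followed by $\Psi$ is within $3\epsilon$ of $f$ on $\bigcup_jC_j$. ∎

### B. Storing the record in the position

Let $\mathcal A_t$ be the closure in probability of the set of positions $r_t$ produced by protocols, with $\mathcal A_0=\{r_0\}$.

**Lemma 2.** *For $t>0$, $\mathcal A_t$ contains every measurable $\mathbb R^n$-valued function of $O_t$.*

*Proof.* Let $t'<t$, $Z\in\mathcal A_{t'}$ and $\Delta=Y_t-Y_{t'}$. Apply a fast flow $\Phi$, then $U=0$, then a fast flow $\Psi$. Equation (S1) and continuity give $\Psi(\Phi(Z)+\Delta)\in\mathcal A_t$. Using Lemma 1 first for $\Phi$ and then for $\Psi$, we obtain $g(f(Z)+\Delta)\in\mathcal A_t$ for all measurable $f$ and $g$.

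Let $Z'$ be a finite-valued function of $Z$. Choose $f$ to send its different values to points at least $2M$ apart. On the event $|\Delta|<M$, the sum $f(Z)+\Delta$ determines both $Z'$ and $\Delta$. Letting $M\to\infty$ gives $h(Z',\Delta)\in\mathcal A_t$ for every measurable $h$. Letting $Z'\to Z$ gives $h(Z,\Delta)\in\mathcal A_t$ for continuous $h$, and hence for measurable $h$ by density.

Now iterate over $0<t_1<\dots<t_m=t$, taking $h$ to be a Borel bijection $\mathbb R^{2n}\to\mathbb R^n$ at all but the last step. This shows that $\mathcal A_t$ contains every function of $(r_0,Y_{t_1},\dots,Y_{t_m})$. Such functions are dense in probability among the functions of $O_t$. ∎

### C. Randomization and smoothing

Let $G$ be the law of $(Z,\eta_\tau)$, where $Z=g(O_\tau,\omega)$. For $\sigma>0$, let $G^\sigma$ be the law of $(Z+\sigma\xi,\eta_\tau)$. Then

$$
\|G^\sigma-P_f\|\le\|G-P_f\|+\|P_f^\sigma-P_f\|.
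$$

The last term vanishes as $\sigma\to0$, because $P_f$ has a density. It therefore suffices to approximate $G^\sigma$ at fixed $\sigma$. Replacing $Z$ by another vector $Z'$ independent of $\xi$ changes $G^\sigma$ by at most

$$
D(Z,Z')=\big\langle\min(1,|Z-Z'|/\sigma)\big\rangle .
$$

Choose $t_1<\dots<t_m<\tau$ and a uniformly continuous function $Z_1$ of $(r_0,Y_{t_1},\dots,Y_{t_m},\omega)$ with $D(Z,Z_1)<\epsilon$. Define $Z_2$ by replacing $\omega$ with $(B_{t_m+\delta}-B_{t_m})/\sqrt\delta$. This leaves the joint law with $\eta_\tau$ unchanged. Define $Z_3$ by using $(Y_{t_m+\delta}-Y_{t_m})/\sqrt{2\delta}$ instead. The two replacements differ by $O(\sqrt\delta)$ in mean, so $D(Z_2,Z_3)<\epsilon$ for small $\delta$. By Lemma 2, for every $0<\theta<\tau-t_m-\delta$ some protocol achieves $D(Z_3,r_{\tau-\theta})<\epsilon$.

On $[\tau-\theta,\tau]$, take $U=(\dot\phi/\phi)|r|^2/2$. Here $\phi>0$ is smooth, equals one at both ends, and satisfies $2\int\phi^2dt=\sigma^2$. Then $d(\phi r)=\phi\,dY$, so

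$$
r_\tau=r_{\tau-\theta}+\int\phi\,\eta\,dt+\sigma\xi .
$$

The vector $\xi=\sqrt2\,\sigma^{-1}\int\phi\,dB$ is independent of the past and of the whole path of $\eta$. The middle term has mean norm at most $\sigma v\sqrt{n\theta/2}$. Hence $\|P_\tau-G^\sigma\|\le3\epsilon+v\sqrt{n\theta/2}$, which proves Theorem 1. ∎

## S2. Gaussian records

We use the Kalman–Bucy theorem [22] in the following form. Suppose that an initial record is centered, jointly Gaussian with $\eta_0$, and independent of $B$ and $B'$. Given this record and $Y_{[0,t]}$, write $\eta_t=\hat\eta+e$, where $\hat\eta$ is the conditional mean. Then $e$ is Gaussian and independent of the whole record, and its covariance solves

$$
\dot p=2\gamma(v^2-p)-p^2/2 .
$$

For $J=p^{-1}$ and $Q=v^2J-I$, this becomes

$$
\dot J=2\gamma J-2\gamma v^2J^2+\tfrac12I,\qquad \dot Q=2\gamma(q_*-Q)(1+q_*+Q). \tag{S2}
$$

The matrix $X=\varrho^{-1}[b(1+q_*+Q)^{-1}-I]$ of Eq. (5) then obeys

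$$
\dot X=-2\kappa X,\qquad Q=q_*(1-X)(1+\varrho X)^{-1}. \tag{S3}
$$

For $Q>0$, let $G_Q$ be the law of $(\eta/v+Q^{-1/2}\xi,\ \eta)$. The statistic $v(v^2-p)^{-1}\hat\eta$ has this joint law with $\eta_t$. Given that statistic, the record is independent of $\eta_t$. The record and $G_Q$ therefore have the same garblings.

**Lemma 3.** *Every steady state is a garbling of $G_{qI}$ for every $q>q_*$.*

*Proof.* Run the stationary process on $[0,t]$. Its final position is a function of $(r_0,Y_{[0,t]})$. Given $\eta_0$, the vector $r_0$ is independent of $(Y,\eta_t)$. The steady state is therefore a garbling of the Gaussian record $(\eta_0,Y_{[0,t]})$, for which $p(0)=0$. By Eq. (S2), $Q(t)=q(t)I$, where $q(t)$ decreases continuously from $\infty$ to $q_*$. ∎

## S3. Derivation of the speed limit

Garbling cannot increase Fisher information, so Lemma 3 gives $v^2J\le(1+q_*)I$ for a steady state. Discarding $r$ altogether gives $v^2J\ge I$. These two bounds are equivalent to $0\le X\le I$.

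For a vector $a$, the number $a^{\rm T}Ja$ is the least constant $C$ such that $\langle a\cdot\nabla_\eta\varphi\rangle^2\le C\langle\varphi^2\rangle$ for all smooth compactly supported $\varphi(r,\eta)$. This inequality survives limits in total variation. It thus suffices to bound $J[P_\tau]$ for an arbitrary protocol.

Let $h(t)$ be a deterministic $C^1$ path with $h(\tau)=a$. Consider the shifts

$$
\eta_0\to\eta_0+\epsilon h(0),\qquad
dB'\to dB'+\epsilon\,\frac{\dot h+\gamma h}{v\sqrt{2\gamma}}\,dt,\qquad
dB\to dB-\epsilon\,\frac{h}{\sqrt2}\,dt .
$$

They change $\eta_t$ by $\epsilon h(t)$ and leave $r_0$ and $Y$ unchanged. Hence they also leave $r_\tau$ unchanged. We differentiate at $\epsilon=0$, which is allowed by the Cameron–Martin formula and the finiteness of $J[P_i]$. This gives $\langle a\cdot\nabla_\eta\varphi(r_\tau,\eta_\tau)\rangle=\langle\varphi(r_\tau,\eta_\tau)S\rangle$, with

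$$
S=-h(0)\cdot\nabla_\eta\ln P_i+\int_0^\tau\frac{\dot h+\gamma h}{v\sqrt{2\gamma}}\cdot dB'-\int_0^\tau\frac{h}{\sqrt2}\cdot dB .
$$

The three terms are uncorrelated, so the Cauchy–Schwarz inequality yields

$$
a^{\rm T}J[P_\tau]a\le h(0)^{\rm T}J[P_i]h(0)+\int_0^\tau\Big(\frac{|\dot h+\gamma h|^2}{2\gamma v^2}+\frac{|h|^2}{2}\Big)dt . \tag{S4}
$$

Let $J(t)$ solve Eq. (S2) from $J[P_i]$, and choose $\dot h+\gamma h=2\gamma v^2J(t)h$. The integrand is then the time derivative of $h^{\rm T}J(t)h$, so $J[P_\tau]\le J(\tau)$. Matrix inversion reverses the order, and Eq. (S3) gives Eq. (6). This proves Theorem 2. ∎

## S4. Harmonic networks

### A. Minimum time

For a mode $x$ of stiffness $k$, the moments $s^2=\langle x^2\rangle$ and $c=\langle x\eta\rangle$ satisfy

$$
\frac{d(s^2)}{dt}=-2ks^2+2c+2,\qquad \dot c=-(k+\gamma)c+v^2 . \tag{S5}
$$

In the steady state, $c=D_a/(1+z)$ and $s^2=(1+c)/k$. The variance of $\eta$ given $x$ is $p=v^2-c^2/s^2$, and $J=1/p$. Therefore

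$$
q=\frac{v^2}{p}-1=\frac{D_az}{(1+z)^2+D_a},\qquad X=\Big(\frac{z-b}{z+b}\Big)^2 .
$$

This proves Eq. (7), and Theorem 2 gives the necessity in Theorem 3.

Conversely, the stated inequality means that the Gaussian record $O_\tau$ has $Q(\tau)\ge Q_f>0$. Take its statistic with law $G_{Q(\tau)}$, and add independent Gaussian noise of covariance $Q_f^{-1}-Q(\tau)^{-1}$. The result has law $G_{Q_f}$. Multiplying it by $v(K_f+\gamma)^{-1}$ gives the target steady state. The target is thus a garbling of $O_\tau$, and Theorem 1 applies.

### B. Exact protocol

Commuting matrices have common normal modes, so it suffices to treat one mode. With $\beta=c/s^2$, Eq. (S5) implies

$$
\dot p=2\gamma(v^2-p)-p^2/2+2(\beta-p/2)^2, \tag{S6}
$$

from which $k$ has dropped out. Conversely, suppose that smooth functions $\beta>0$ and $0<p<v^2$ solve Eq. (S6). Then $c=(v^2-p)/\beta$ and $s^2=c/\beta$ solve Eq. (S5), with $k=(v^2-\dot c)/c-\gamma$.

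Now substitute

$$
p=v^2\,\frac{(1-\varrho)(1+\varrho X)}{1-\varrho^2X},\qquad
\beta=\frac p2\Big[1+\frac{(1+\varrho)y}{1+\varrho X}\Big].
$$

Equation (S6) becomes $\dot X=2\kappa(y^2-X)$, and $c$ takes the form in Eq. (9). Steady states correspond to $y=R(k)$ and $X=y^2$. Since $X\ge0$ holds automatically, the remaining constraints are

$$
X<1,\qquad 1+\varrho X+(1+\varrho)y>0 .
$$

Write $R_{i,f}=R(k_{i,f})$ and $E=e^{-2\kappa\tau}$. For $\tau>\tau_{\min}$, we have $R_f^2>ER_i^2$. Let $y=y_0>0$ on $[\theta,\tau-\theta]$, joined to $R_i$ and $R_f$ by smooth monotone ramps with flat ends. As $\theta\to0$,

$$
X(\tau)\to ER_i^2+(1-E)y_0^2,
$$

locally uniformly in $y_0$. For small $\theta$, the intermediate value theorem gives a $y_0$ near $[(R_f^2-ER_i^2)/(1-E)]^{1/2}$ with $X(\tau)=R_f^2$.

Along this path, $X$ stays within $o(1)$ of the interval between $R_i^2$ and $R_f^2$, so $X<1$. The second constraint is clear wherever $y\ge0$. If $y<0$ on a ramp with endpoint $R$, its left side is at least $(1+R)(1+\varrho R)-o(1)>0$.

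At both ends $\dot X=\dot y=0$, so $k$ takes the values $k_i$ and $k_f$. The state remains a centered Gaussian, and its final moments are those of the target. This proves Theorem 3. ∎

## S5. Preparation of arbitrary steady states

### A. Upper bounds

Let $E=e^{-2\kappa\tau}$. For any initial state, the path $Y_{[0,\tau]}$ alone supplies a statistic $Z$ with law $G_{qI}$. By Eq. (S3) with $X(0)=I$,

$$
q=q_*\,\frac{1-E}{1+\varrho E}.
$$

For $a>0$, feed $aZ$ into the garbling of Lemma 3 and let the parameter of that lemma decrease to $q_*$. Garbling contracts total variation, so Theorem 1 gives

$$
\varepsilon_n(\tau)\le\|\operatorname{law}(aZ,\eta_\tau)-G_{q_*I}\| . \tag{S7}
$$

Write $q=q_*e^{-2h}$. For $a=1$, the relative entropy of $G_{q_*I}$ with respect to $G_{qI}$ is $\frac n2(e^{-2h}-1+2h)\le nh^2$. Pinsker's inequality gives $\varepsilon_n\le h\sqrt{n/2}$. Since $2h\le q_*/q-1\le2E/(1-E)$, Eq. (11) follows.

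Now set $\tau=(\ln n)/4\kappa+u$, so that

$$
\sqrt n\,h\to h_0=\frac{b}{b+1}\,e^{-2\kappa u}.
$$

Take $a=e^{-\vartheta h}$. Each coordinate pair in Eq. (S7) then belongs to a smooth Gaussian family in $h$. Its Fisher information at $h=0$ is $q_*\vartheta^2+2(1-\vartheta)^2$, and the minimum over $\vartheta$ is $I_*=2q_*/(q_*+2)$.

By local asymptotic normality [23], the log-likelihood ratio $\Lambda$ of the $n$ independent pairs converges under $h=0$ to $\mathcal N(-\Delta^2/2,\Delta^2)$, where $\Delta=h_0\sqrt{I_*}$. The total variation distance $\langle(1-e^\Lambda)_+\rangle$ therefore tends to $\operatorname{erf}(\Delta/\sqrt8)$. This is the right side of Eq. (12).

### B. Matching lower bound

Take $r_0$ independent of $\eta_0$, and let the target be the steady state of $K=\kappa I$. Measure $\eta$ in units of $v$, and put $p_*=1/(1+q_*)$ and $p=1/(1+q)$. Let $m(r)$ be the conditional mean of $\eta$ in the target, and define

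$$
H=|\eta-m(r)|^2-p_*^2|\eta|^2 .
$$

In the target, $H$ is a sum of $n$ independent terms. Each has mean $p_*-p_*^2$ and variance $2p_*^2(1-p_*^2)$.

Under any protocol, $\eta_\tau-m(r_\tau)=e+f$. Here $f$ is a function of $O_\tau$, and $e\sim\mathcal N(0,pI)$ is independent of $O_\tau$. If $\hat f$ is a unit vector along $f$, then $|e+f|^2\ge|e|^2-(e\cdot\hat f)^2$. Consequently,

$$
H\ge|e|^2-p_*^2|\eta_\tau|^2-(e\cdot\hat f)^2 .
$$

The quantity $(e\cdot\hat f)^2$ has mean $p\le1$, so it is negligible on the scale $\sqrt n$, uniformly in the protocol. The other two terms do not depend on the protocol. They form a sum of $n$ independent terms with mean $p-p_*^2$ and variance tending to $2p_*^2(1-p_*^2)$.

The standardized distance between the two means is

$$
\frac{\sqrt n\,(p-p_*)}{\sqrt{2p_*^2(1-p_*^2)}}\to h_0\sqrt{\frac{2q_*}{q_*+2}}=\Delta .
$$

Consider the event that $H$ lies below the midpoint of these means. By the central limit theorem, its probabilities in the target and under the protocol differ by at least $\operatorname{erf}(\Delta/\sqrt8)-o(1)$. This proves Theorem 4. ∎

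## S6. Dissipative work in geometric form

### A. Mean input work

The work is a sum over modes, so we treat one mode. Replace the constant $2$ in Eq. (S5) by $2T$, since we shall need both $T=1$ and $T=0$. Put $w=c/s$, which stays positive. Then

$$
k=\frac{T+sw}{s^2}-\frac{\dot s}{s},\qquad
\dot w=\frac{v^2-w^2}{s}-\Big(\frac T{s^2}+\gamma\Big)w .
$$

Let $\bar w(s)$ be the positive zero of the last expression. Define $\mu=\bar w/s$, $\delta=w-\bar w$ and $\Gamma_0=2\mu+T/s^2+\gamma$. With a prime denoting $d/ds$,

$$
\dot\delta=-\Gamma\delta-\bar w'\dot s,\qquad
\Gamma=\Gamma_0+\frac\delta s\ge\mu+\gamma,\qquad
\bar w'=\frac{\mu\,(T/s^2-\gamma)}{\Gamma_0}. \tag{S8}
$$

The work is $W=\Delta(ks^2/2)-\int ks\dot s\,dt$, and

$$
-ks\dot s=\dot s^2-\delta\dot s-(\bar w+T/s)\dot s .
$$

Along the curve of steady states, $d(ks^2/2)-(\bar w+T/s)\,ds=s^2dk/2$. This is the quasistatic work, and it equals $dF$ for $T=1$. Between steady states, we therefore have

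$$
W_{\rm d}=\int(\dot s^2-\delta\dot s)\,dt . \tag{S9}
$$

### B. Bound at every duration

Extend the protocol by holding $k=k_f$ for $t>\tau$. This costs no work, and all moments relax exponentially.

By linearity of Eq. (S5), $s^2=s_{\rm th}^2+s_{\rm a}^2$. The thermal part has $v=0$, the active part has $T=0$, and each starts in its own steady state. The dissipative work splits in the same way. Its thermal part is $\int_0^\infty\dot s_{\rm th}^2dt$.

For the active part, let $h=-\bar w'/\gamma=\mu/(2\mu+\gamma)$, which lies in $(0,\frac12)$. Equation (S8) gives $\Gamma/\gamma\ge(1-h)/(1-2h)$. With $a=1-1/\sqrt2$, it also gives

$$
2a^2\dot s_{\rm a}^2-\delta\dot s_{\rm a}-\frac{d}{dt}\frac{\delta^2}{2a\gamma}
=2a^2\dot s_{\rm a}^2-\frac{a+h}{a}\,\delta\dot s_{\rm a}+\frac{\Gamma}{a\gamma}\,\delta^2 .
$$

The right side is nonnegative if $(a+h)^2\le8a^3\Gamma/\gamma$. This condition follows from the identity

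$$
8a^3(1-h)-(a+h)^2(1-2h)=(h-a)^2(2h+8a-1)\ge0,
$$

which holds because $2a^2-4a+1=0$.

Since $\delta$ vanishes at $t=0$ and as $t\to\infty$, the active part of $W_{\rm d}$ is at least $(1-2a^2)\int_0^\infty\dot s_{\rm a}^2dt$. Using $\dot s^2\le\dot s_{\rm th}^2+\dot s_{\rm a}^2$ and $1-2a^2=2(\sqrt2-1)$, we obtain

$$
W_{\rm d}\ge2(\sqrt2-1)\int_0^\tau\dot s^2\,dt .
$$

The Cauchy–Schwarz inequality gives Eq. (15).

### C. The exact metric

Return to $T=1$, and define

$$
A(s)=1+\frac{\bar w'}{\Gamma_0}=1+\frac{\mu\,(s^{-2}-\gamma)}{(2\mu+s^{-2}+\gamma)^2}. \tag{S10}
$$

The denominator is at least $8\mu(s^{-2}+\gamma)$, so $|A-1|\le1/8$. Along steady states, $ds/dk=-s\Gamma_0/[2k(k+\gamma)]$. Hence

$$
A\Big(\frac{ds}{dk}\Big)^2=\frac{s^2}{4k^2}+\frac{c\,(3k+\gamma)}{4k^2(k+\gamma)^2}=g(k).
$$

This proves the comparison of $\mathcal L$ with $\mathcal W$ in Eq. (16).

### D. Optimality of the geodesic

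Let $\ell=\int_{s_i}^{s_f}\sqrt A\,ds$ and $\lambda=\ell/\tau$. For the lower bound, it suffices to consider exact shortcuts with $W_{\rm d}\le\ell^2/\tau$. Part B then gives $\int\dot s^2dt=O(1/\tau)$, so $s$ is bounded uniformly in $\tau$.

The functions $\bar w$, $1/\Gamma_0$, $1/(s\Gamma_0)$ and $A$ extend smoothly to $s=0$, because

$$
s^2\Gamma_0=\sqrt{(1+\gamma s^2)^2+4v^2s^2},\qquad \bar w=\frac{2v^2s}{1+\gamma s^2+s^2\Gamma_0}.
$$

They and their derivatives are therefore bounded along the protocol. Since $\Gamma\ge\gamma$, Eq. (S8) gives $\int\delta^2dt=O(1/\tau)$ and $\sup|\delta|=O(\tau^{-1/2})$.

Define

$$
j=\delta+(A-1)\dot s=-\frac{\dot\delta+\delta^2/s}{\Gamma_0}.
$$

Integrating by parts with $\delta(0)=\delta(\tau)=0$, we find

$$
\int j\,\delta\,dt=O(\tau^{-3/2}),\qquad \int A^{\pm1/2}j\,dt=O(\tau^{-1}). \tag{S11}
$$

With $x=\dot s-\lambda/\sqrt A$, direct expansion gives

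$$
\dot s^2-\delta\dot s=2\lambda\sqrt A\,\dot s-\lambda^2+(Ax^2-Axj+j^2)-j\delta-\lambda\sqrt A\,j .
$$

The bracket is nonnegative because $0<A<4$. Integrating and using Eq. (S11), we obtain $W_{\rm d}\ge\ell^2/\tau-O(\tau^{-3/2})$.

For the upper bound, prescribe the geodesic $\dot s=\lambda/\sqrt A$, along which $\delta=O(1/\tau)$. Add $\epsilon\psi(\tau-t)$ to $s$, where $\psi\ge0$ is a fixed nonzero smooth bump supported in $(0,1)$. The final lag $\delta(\tau)$ is smooth in $\epsilon$ near zero, with derivatives bounded uniformly in $\tau$. As $\tau\to\infty$, its derivative at $\epsilon=0$ tends to

$$
\Gamma_0\,\bar w'\int_0^1e^{-\Gamma_0u}\psi(u)\,du,
$$

evaluated at $s_f$. By Eq. (S8), this vanishes only if $s_f^2=1/\gamma$, that is, only if $k_f=\kappa$. Some $\epsilon=O(1/\tau)$ therefore gives $\delta(\tau)=0$, and the stiffness $k=(1+sw)/s^2-\dot s/s$ defines an exact shortcut.

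For this shortcut, $j=O(1/\tau)$. The function $x$ is $O(1/\tau)$ on the last unit of time and zero before it. Equations (S9) and (S11) give

$$
W_{\rm d}=\frac{\ell^2}{\tau}+\int\Big(Ax^2-jx-\frac{\lambda j}{\sqrt A}\Big)dt=\frac{\ell^2}{\tau}+O(\tau^{-2}).
$$

Summing over the modes proves Theorem 5. ∎
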